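\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Wx}{\K[x,\partial]}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\bigOsoft}{\tilde{\mathcal{O}}}
\newcommand{\M}{\mathsf{M}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\title[Multiplication of differential operators by Wronskians]{Quasi-optimal multiplication of \\ differential operators by Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Benoit, Bostan and van der Hoeven on the
quasi-optimal multiplication of linear differential operators in characteristic
zero. It rests on one identity between Wronskian matrices, and it also removes a
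logarithmic factor from their bound.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{linear differential operator} is written like a polynomial and acts like
a matrix. One therefore expects the cost of multiplying two operators to be
governed by the costs of multiplying \emph{polynomials} and \emph{matrices}.
Benoit, Bostan and van der Hoeven~\cite{BeBoHo12} confirmed this for operators of
arbitrary degree and order. This paper gives a simpler proof of their result.

We work over an effective field $\K$ of \emph{characteristic zero}, and we count
arithmetic operations in $\K$. Multiplying polynomials of degree less than $d$
takes $\M(d)=\bigO(d\log d\log\log d)$ operations~\cite{CaKa91}. Multiplying
$r\times r$ matrices takes $\bigO(r^\omega)$ operations, where $\omega\in[2,3]$
is any feasible exponent, for instance $2.38$~\cite{CoWi90}. Its value plays no
role below. The notation $\bigOsoft(\,)$ hides polylogarithmic factors in $d$
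and $r$.

Write $\Wx$ for the $\K$-algebra with generators $x,\partial$ and relation
$\partial x-x\partial=1$. It acts on polynomials and Laurent polynomials, with
$\partial=d/dx$. Operators are given in the \emph{canonical form}
$L=\sum_i L_i(x)\partial^i$. The \emph{order} of $L$ is its degree in $\partial$,
and $L$ has \emph{bidegree less than $(d,r)$} when its order is less than $r$ and
$\deg L_i<d$ for every $i$.

For $d=r$, van der Hoeven~\cite{vdHoeven02} multiplied such operators in
$\bigO(r^\omega)$ operations, by evaluating them at powers of $x$. Bostan, Chyzak
and Le Roux~\cite{BoChLe08} improved the constant and gave a converse reduction
from matrix multiplication. The unbalanced case, which arises for instance with
common left multiples~\cite{BoChLiSa12}, was left open in~\cite{vdHoeven02} and
settled in~\cite{BeBoHo12} as follows.

\begin{thm}\label{th:main}
Over an effective field $\K$ of characteristic zero, the product of two elements
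of $\Wx$ of bidegree less than $(d,r)$ can be computed in
\[ \bigOsoft\bigl(\min(d,r)^{\omega-2}\,dr\bigr) \]
arithmetic operations.
\end{thm}

The proof in~\cite{BeBoHo12} has two parts. For $r\geqslant d$, the operators are
evaluated at exponential polynomials, by combining fast Hermite
interpolation~\cite{Chin76} with the balanced algorithms of~\cite{BoChLe08}. For
$d>r$, an automorphism called the reflection exchanges degree and order, and a
further algorithm, based on fast Taylor shifts, computes it. To our knowledge,
this argument has not been simplified since.

The proof below uses none of these algorithms, and does not assume the balanced
case. The only complexity result that it quotes is the cost of a product of
polynomial matrices. It also gives slightly more
(Theorems~\ref{th:degree} and~\ref{th:order}). For $d\geqslant r$, say, we obtain
\[ \bigO\bigl(r^{\omega-1}d+r^2\,\M(\lceil d/r\rceil)\bigr)
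   \;\subseteq\; \bigO\bigl(r^{\omega-1}d+r\,\M(d)\bigr), \]
where~\cite{BeBoHo12} has $\bigO(r^{\omega-1}d+r\,\M(d)\log d)$.

\medskip\noindent{\bf Main ideas.}
Let $d\geqslant r$. To an operator $L$ we attach the \emph{Wronskian matrix}
$W(L)$ of $L(1),L(x),L(x^2),\ldots$, formed with the derivation $x\partial$ and
of size about $r$. On sufficiently many rows,
\[ W(KL)=W(K)\,W(1)^{-1}\,W(L). \]
These matrices have degree about $d$, so they are too large by a factor $r$.
But the identity can be reduced modulo $x^p-1$, and for $p$ about $d/r$ the
reduced matrix still determines the operator. Passing between the two only takes
products by explicit constant matrices. For $r>d$ we \emph{transpose} the arrays
of coefficients, which reverses products and costs nothing.

Several ingredients come from earlier work. Evaluation at monomials by means of
constant matrices is from~\cite{vdHoeven02}, and
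formula~\eqref{eq:values} is from~\cite[\S4.2.2]{BoChLe08}. Representing a
product through the successive derivatives of an operator is the classical idea
behind Sylvester-type matrices; see~\cite[\S3]{BoChLiSa12}. Reducing derivatives
modulo $x^p-1$ amounts to Hermite evaluation at the $p$-th roots of unity. We
thus keep from~\cite{BeBoHo12} the idea of using about $d/r$ points of
multiplicity about $r$ (see~\cite{HoLe17} for general moduli), but this choice of
points splits the interpolation by residue classes of exponents, as in the FFT.
Finally, the transposition is a well-known anti-automorphism;
see~\cite[Example~2.2(i)]{BaHoYa96}.

\section{Preliminaries}\label{sec:prelim}

Let $\K[x]_d$ be the space of polynomials of degree less than $d$, and
$\Wx_{d,r}$ the space of operators of bidegree less than $(d,r)$. By Leibniz's
rule, a product of two elements of $\Wx_{d,r}$ lies in $\Wx_{2d,2r}$. Indices
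start at $0$, and $0^0=1$. As usual, we assume that $\M(d)/d$ is nondecreasing
and that $\M(2d)=\bigO(\M(d))$.

The \emph{Euler operator} $\theta=x\partial$ satisfies $\theta(x^c)=c\,x^c$.
Since $\partial^i=x^{-i}\theta(\theta-1)\cdots(\theta-i+1)$, every operator of
order less than $n$ can be written as $\sum_{\ell<n}a_\ell\,\theta^\ell$ with
$a_\ell\in\K[x,x^{-1}]$.

For distinct $c_0,\ldots,c_{n-1}\in\K$, the \emph{Vandermonde matrix}
$(c_m^i)_{i,m<n}$ and its inverse can be computed in $\bigO(n^2)$ operations.
Indeed, row $m$ of the inverse lists the coefficients of the $m$-th Lagrange
polynomial. Once $\prod_k(y-c_k)$ is expanded, this polynomial is obtained in
$\bigO(n)$ operations, by dividing by $y-c_m$ and scaling the quotient to take
the value $1$ at $c_m$.

We quote the following result of Bostan and Schost~\cite{BoSc05}.

\begin{thm}[Product of polynomial matrices]\label{th:polmat}
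In characteristic zero, two $n\times n$ matrices with entries in $\K[x]_p$ can be
multiplied in $\bigO(n^\omega p+n^2\,\M(p))$ operations.
\end{thm}

The algorithm evaluates the entries at $2p-1$ points in geometric progression,
multiplies the resulting constant matrices, and interpolates. Textbook
evaluation and interpolation~\cite[Ch.~10]{GaGe03} give the same bound with an
extra factor $\log p$ in the second term, which is enough for
Theorem~\ref{th:main}.

\section{The algorithm in the case $d\geqslant r$}\label{sec:degree}

\subsection{Multiplication of Wronskian matrices}

For $L\in\Wx$ and $n\geqslant1$, define
\[ W_n(L)=\bigl(\theta^iL(x^j)\bigr)_{i,j<n}\in\K[x]^{n\times n}. \]
For the identity operator, we get
\begin{equation}\label{eq:one}
  W_n(1)=(j^i)_{i,j<n}\cdot\diag(1,x,\ldots,x^{n-1}).
\end{equation}
The first factor is a Vandermonde matrix with distinct nodes, so $W_n(1)$ is
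invertible over $\K[x,x^{-1}]$.

\begin{lem}\label{lem:product}
Let $K,L\in\Wx$, where $K$ has order less than $r\leqslant n$. Then the matrices
\[ W_n(KL)\qquad\text{and}\qquad W_n(K)\,W_n(1)^{-1}\,W_n(L) \]
have the same first $n-r+1$ rows.
\end{lem}

\begin{proof}
Fix $i\leqslant n-r$. The operator $\theta^iK$ has order less than $n$, so
$\theta^iK=\sum_{\ell<n}a_\ell\,\theta^\ell$ for a row vector $a=(a_\ell)$ over
$\K[x,x^{-1}]$. Applying this equality to the polynomials $T(x^j)$ shows that,
for every $T\in\Wx$,
\[ \text{row $i$ of }W_n(KT)=a\,W_n(T). \]
Taking $T=1$, we see that $a$ is row $i$ of $W_n(K)\,W_n(1)^{-1}$. Taking $T=L$
then gives the lemma.
\end{proof}

\subsection{Evaluation and interpolation modulo $x^p-1$}

We next show that little of the matrix $W_n(L)$ is needed to determine $L$.

\begin{lem}\label{lem:convert}
Let $n\geqslant1$, $p\geqslant2$ and $L\in\Wx_{n(p-1),\,n}$. Each of the
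following tasks takes $\bigO(n^\omega p)$ operations:
\begin{enumerate}
\item computing $W_n(L)\bmod(x^p-1)$ from $L$;
\item recovering $L$ from $W_n(L)\bmod(x^p-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
We pass through the polynomials $f_j=L(x^j)$ for $j<n$, which lie in
$\K[x]_{np}$.

\smallskip\noindent\emph{Between $L$ and the $f_j$.}
Write $L=\sum_{i<n}L_i\partial^i$. Since
$\partial^i(x^j)=\frac{j!}{(j-i)!}\,x^{j-i}$ for $i\leqslant j$, and
$\partial^i(x^j)=0$ for $i>j$, we have
\begin{equation}\label{eq:values}
  \frac{x^{-j}f_j}{j!}=\sum_{i\leqslant j}\frac{x^{-i}L_i}{(j-i)!},
  \qquad\text{hence}\qquad
  x^{-i}L_i=\sum_{j\leqslant i}\frac{(-1)^{i-j}}{(i-j)!}\cdot\frac{x^{-j}f_j}{j!}.
\end{equation}
The second formula inverts the first because they are the convolutions with the
coefficients of $e^{-t}$ and of $e^{t}$, respectively. All exponents of $x$
in~\eqref{eq:values} lie in the interval $[-n,n(p-1))$, which contains $np$
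integers. Each formula therefore multiplies an $np\times n$ matrix of
coefficients by an $n\times n$ matrix that can be written down in $\bigO(n^2)$
operations. This amounts to $p$ products of $n\times n$ matrices.

\smallskip\noindent\emph{Between the $f_j$ and $W_n(L)\bmod(x^p-1)$.}
Write $f_j=\sum_{c<np}f_{c,j}\,x^c$, so that
$\theta^if_j=\sum_{c<np}c^if_{c,j}\,x^c$. Putting $c=s+pm$ with $s<p$ and $m<n$,
we obtain
\[ W_n(L)\bmod(x^p-1)=\sum_{s<p}V_sF_s\,x^s, \]
where
\[ V_s=\bigl((s+pm)^i\bigr)_{i,m<n},\qquad F_s=\bigl(f_{s+pm,\,j}\bigr)_{m,j<n}. \]
Each $V_s$ is a Vandermonde matrix, whose nodes are distinct because $\K$ has
characteristic zero. By Section~\ref{sec:prelim}, all the $V_s$ and $V_s^{-1}$
can be computed in $\bigO(n^2p)$ operations. Going from the $F_s$ to the
$V_sF_s$, or back, then takes $p$ products of $n\times n$ matrices.
\end{proof}

\begin{thm}\label{th:degree}
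If $d\geqslant r$, then two operators $K,L\in\Wx_{d,r}$ can be multiplied in
$\bigO(r^{\omega-1}d+r^2\,\M(\lceil d/r\rceil))$ operations.
\end{thm}

\begin{proof}
Let $p=\lceil d/r\rceil+1$. As $d\leqslant r(p-1)$, we have
\[ K,L\in\Wx_{3r(p-1),\,3r}\qquad\text{and}\qquad KL\in\Wx_{2r(p-1),\,2r}. \]
We compute in the ring $\K[x]/(x^p-1)$. There $x$ is invertible, with inverse
$x^{p-1}$, so Lemma~\ref{lem:product} remains valid after reduction.
\begin{enumerate}
\item (Evaluation) Compute $W_{3r}(K)$ and $W_{3r}(L)$ modulo $x^p-1$, by
  Lemma~\ref{lem:convert} with $n=3r$.
\item (Inner multiplication) Compute
  $W_{3r}(K)\,W_{3r}(1)^{-1}\,W_{3r}(L)$ modulo $x^p-1$. By
  Lemma~\ref{lem:product}, its upper left $2r\times2r$ block is
  $W_{2r}(KL)\bmod(x^p-1)$.
\item (Interpolation) Recover $KL$ from this block, by Lemma~\ref{lem:convert}
  with $n=2r$.
\end{enumerate}
Steps (1) and (3) cost $\bigO(r^\omega p)$. In step (2), the middle factor is
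obtained from~\eqref{eq:one} in $\bigO(r^2p)$ operations. The two products cost
$\bigO(r^\omega p+r^2\,\M(p))$ by Theorem~\ref{th:polmat}, and reducing each of
them modulo $x^p-1$ takes $\bigO(r^2p)$ additions. The bound follows from
$p\leqslant2\lceil d/r\rceil\leqslant4d/r$.
\end{proof}

\section{The algorithm in the case $r>d$}

\subsection{Transposition}

Define $\tau:\Wx\to\Wx$ on canonical forms by
\[ \tau\Bigl(\sum_{i,j}L_{i,j}\,x^j\partial^i\Bigr)=\sum_{i,j}L_{i,j}\,x^i\partial^j. \]
This involution maps $\Wx_{d,r}$ onto $\Wx_{r,d}$. Its output is already in
canonical form, so applying it takes no arithmetic operation.

\begin{lem}\label{lem:transpose}
For all $K,L\in\Wx$, we have $\tau(KL)=\tau(L)\,\tau(K)$.
\end{lem}

\begin{proof}
In the free algebra on $x$ and $\partial$, consider the linear map that reads
each word backwards and exchanges the two letters. It reverses products and fixes
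$\partial x-x\partial-1$, so it induces a product-reversing map on $\Wx$. It
sends $x^j\partial^i$ to $x^i\partial^j$, so the induced map is $\tau$.
\end{proof}

The reflection $x\mapsto\partial$, $\partial\mapsto-x$ used in~\cite{BeBoHo12} is
the formal adjoint followed by $\tau$. All of its cost comes from the adjoint,
which we avoid by multiplying the factors in the opposite order.

\subsection{Proof of Theorem~\ref{th:main}}

The remaining case now reduces to Section~\ref{sec:degree}.

\begin{thm}\label{th:order}
If $r>d$, then two operators $K,L\in\Wx_{d,r}$ can be multiplied in
$\bigO(d^{\omega-1}r+d^2\,\M(\lceil r/d\rceil))$ operations.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:transpose}, $KL=\tau\bigl(\tau(L)\,\tau(K)\bigr)$. The
operators $\tau(L)$ and $\tau(K)$ lie in $\Wx_{r,d}$, so
Theorem~\ref{th:degree} applies to them with $d$ and $r$ exchanged.
\end{proof}

In both Theorem~\ref{th:degree} and Theorem~\ref{th:order}, the first term of the
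bound is $\min(d,r)^{\omega-2}\,dr$ and the second is $\bigOsoft(dr)$. Since
$\omega\geqslant2$, this proves Theorem~\ref{th:main}.\qed

\begin{thebibliography}{99}

\bibitem{BaHoYa96}
B.~Bakalov, E.~Horozov and M.~Yakimov.
General methods for constructing bispectral operators.
\emph{Phys. Lett. A}, 222:59--66, 1996. arXiv:q-alg/9605011.

\bibitem{BeBoHo12}
A.~Benoit, A.~Bostan and J.~van der Hoeven.
Quasi-optimal multiplication of linear differential operators.
In \emph{Proc. FOCS 2012}, pages 524--530. IEEE, 2012. arXiv:1208.3639.

\bibitem{BoChLe08}
A.~Bostan, F.~Chyzak and N.~Le Roux.
Products of ordinary differential operators by evaluation and interpolation.
In \emph{Proc. ISSAC 2008}, pages 23--30. ACM, 2008. arXiv:0804.2181.

\bibitem{BoChLiSa12}
A.~Bostan, F.~Chyzak, Z.~Li and B.~Salvy.
Fast computation of common left multiples of linear ordinary differential
operators.
In \emph{Proc. ISSAC 2012}, pages 99--106. ACM, 2012. arXiv:1205.0879.

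\bibitem{BoSc05}
A.~Bostan and \'E.~Schost.
Polynomial evaluation and interpolation on special sets of points.
\emph{J. Complexity}, 21(4):420--446, 2005.

\bibitem{CaKa91}
D.~G. Cantor and E.~Kaltofen.
On fast multiplication of polynomials over arbitrary algebras.
\emph{Acta Inform.}, 28(7):693--701, 1991.

\bibitem{Chin76}
F.~Y. Chin.
A generalized asymptotic upper bound for fast polynomial evaluation and
interpolation.
\emph{SIAM J. Comput.}, 5(4):682--690, 1976.

\bibitem{CoWi90}
D.~Coppersmith and S.~Winograd.
Matrix multiplication via arithmetic progressions.
\emph{J. Symbolic Comput.}, 9(3):251--280, 1990.

\bibitem{GaGe03}
J.~von zur Gathen and J.~Gerhard.
\emph{Modern Computer Algebra}.
Cambridge University Press, second edition, 2003.

\bibitem{vdHoeven02}
J.~van der Hoeven.
FFT-like multiplication of linear differential operators.
\emph{J. Symbolic Comput.}, 33(1):123--127, 2002.

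\bibitem{HoLe17}
J.~van der Hoeven and G.~Lecerf.
Composition modulo powers of polynomials.
In \emph{Proc. ISSAC 2017}, pages 445--452. ACM, 2017.

\end{thebibliography}

\end{document}
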